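\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\kn}[1]{[\![#1]\!]}

\title{Lattice Approximation for Stochastic Reaction Diffusion Systems:\\ The Exact Range of the One-Sided Lipschitz Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine for which spatially homogeneous noises a one-sided Lipschitz condition on the drift guarantees uniqueness, and convergence of finite differences, for reaction diffusion systems on the $d$-dimensional torus with Lipschitz multiplicative noise. In terms of the covariance operator $Q$, this is the case if and only if $\int_0^1 (\theta \tr (e^{\theta\Delta}Q))^{-1}\dd\theta=\infty$. Thus log-correlated noise is admissible, while space-time white noise is not. One explicit example covers every inadmissible noise: the gradient flow of a convex $C^{1,\alpha}$ potential in two variables, with a noise coefficient that is linear near the origin. For white noise in one dimension and locally Lipschitz drifts of polynomial degree $m$, we prove the optimal strong order $1/2$ if $m<4$, and if $m<5$ for a class containing all gradient drifts. For every $m>5$ that class contains a system with no algebraic rate at all.
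\end{abstract}

\section{Introduction}

Reaction terms in models of excitable media and phase transitions are rarely globally Lipschitz. Their analysis, numerical or otherwise, usually rests on monotonicity instead. We ask how far monotonicity reaches when the noise is both multiplicative and rough. The object of study is the system
\begin{equation}\label{eq:SRDE}
\begin{split}
\dot v(t,x)&=\Delta v(t,x)+\phi_1\big(t,v(t,x),w(t,x)\big)+b\big(t,v(t,x),w(t,x)\big)\dot W(t,x),\\
\dot w(t,x)&=\phi_2\big(t,v(t,x),w(t,x)\big),
\end{split}
\end{equation}
for $t\in[0,T]$ and $x\in\T^d=(\R/\Z)^d$. Both variables may be vectors, and $w$ may be absent. The drift $\phi=(\phi_1,\phi_2)$ is one-sided Lipschitz, $b$ is bounded and Lipschitz, and the Gaussian noise $\dot W$ is white in time with spatial covariance operator $Q$.

Sauer and Stannat \cite{SS} proved strong convergence of finite differences, with rates, for systems of this type on an interval. They need $Q$ to be of trace class, and they note that space-time white noise lies outside their variational framework, although the neuronal simulations that motivate them use it. It is natural to expect that a different method would remove the restriction. We show that no method can do so on the basis of the one-sided Lipschitz condition alone, and we find the exact boundary. Under the standing assumptions of Section 2, that condition implies uniqueness and convergence for all systems \eqref{eq:SRDE} if and only if
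\begin{equation}\label{O}
\int_0^1\frac{\mathrm d\theta}{\theta\,\gamma(\theta)}=\infty,\qquad\text{where }\gamma(\theta):=\tr\big(e^{\theta\Delta}Q\big).\tag{O}
\end{equation}
If \eqref{O} fails, then for every $\alpha\in(0,1)$ the system
\[
\dot v=\Delta v-\partial_vV+w\dot W,\qquad \dot w=-\partial_wV,\qquad V(z)=|z|^\alpha(|z|-w),\quad z=(v,w)\in\R^2,
\]
can leave the equilibrium $z=0$ at once, although $V$ is convex and $C^{1,\alpha}$. The same happens if $w$ diffuses too. For locally Lipschitz drifts uniqueness is not in question, but the same effect destroys rates. With white noise, a one-sided Lipschitz drift with polynomially bounded derivative can lead to strong errors that decay more slowly than any power of the mesh size.

Earlier results fall into three groups. For Hilbert--Schmidt diffusion coefficients, well-posedness under monotonicity goes back to Pardoux \cite{Par} and Krylov and Rozovskii \cite{KR}; see \cite{PR}. Error estimates in this setting are due to Gy\"ongy and Millet \cite{GM}, Sauer and Stannat \cite{SS}, and Liu and Qiao \cite{LQ}, among others. For additive white noise one can subtract the stochastic convolution, and sharp rates are available \cite{BJ,BCH,GS,AGK}. For multiplicative white noise, Gy\"ongy \cite{Gy} obtained the spatial order $1/2$ with globally Lipschitz coefficients. The well-posedness results of Cerrai \cite{Ce} and Salins \cite{Sa} treat dissipative nonlinearities that act on each component separately, so that scalar maximum principles apply; see \cite{ZZZC} for weak errors for the scalar Allen--Cahn equation. We know of no earlier uniqueness theorem or counterexample for fully coupled, merely continuous monotone drifts with multiplicative noise of infinite trace. The non-uniqueness theorem of Mueller, Mytnik and Perkins \cite{MMP}, complemented by \cite{MP,LXY}, has a different cause, namely a non-Lipschitz noise coefficient.

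Here is the heuristic behind the example. Put $\kappa=1-\alpha$. Near the positive $w$-axis, $V\approx v^2/(2w^\kappa)$ is a valley that widens as $w$ grows. The variable $v$ is a fast Ornstein--Uhlenbeck field with damping $k=w^{-\kappa}$, and its fluctuations push $w$ along the valley. Every Fourier mode up to frequency $\sqrt k$ contributes, so that $\dot w$ is at least of order $w\,\gamma(w^\kappa)$. Osgood's uniqueness criterion for this growth law is \eqref{O}. Noise-induced motion along a valley is a classical effect in finite dimensions \cite{Ka}; here infinitely many modes make it non-Lipschitz. For the converse we cut the noise at a frequency that depends on the size of the error, in the spirit of Yudovich's uniqueness argument \cite{Yu}. The idea of producing slow convergence by placing an instability in a rarely visited region comes from Hairer, Hutzenthaler and Jentzen \cite{HHJ}, whose finite dimensional examples are not monotone.

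Section 2 fixes the assumptions and introduces the example. Section 3 defines the scheme and states Theorems \ref{thm:main} and \ref{thm:white}. Section 4 provides estimates that are uniform in the mesh size. The convergence statements are proved in Section 5 and the counterexamples in Section 6. Section 7 returns to the FitzHugh--Nagumo system.

\section{Mathematical Setting and Assumptions}

We write $u=(v,w)\in\R^{l_1}\times\R^{l_2}$ with $l_1\ge1$, $l_2\ge0$, and $u^{(i)}$ for the scalar components of $u$. Let $H=L^2(\T^d)$, for functions with values in any Euclidean space. The heat semigroup is $S(t)=e^{t\Delta}$ and its kernel is $G_t$.

\begin{assum}\label{ass:coeff}
The functions $\phi(t,u)\in\R^{l_1+l_2}$ and $b(t,u)\in\R^{l_1\times l_0}$ are measurable in $t$ and continuous in $u$. There are $L>0$ and $m\ge1$ such that, for all $t,u,u'$ and $i$,
\begin{align}
&\big(\phi(t,u)-\phi(t,u')\big)\cdot(u-u')\le L|u-u'|^2,\tag{A1}\label{A1}\\
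&|\phi(t,u)|\le L(1+|u|)^m,\qquad u^{(i)}\phi^{(i)}(t,u)\le L|u^{(i)}|(1+|u|),\tag{A2}\label{A2}\\
&|b(t,u)|\le L,\qquad |b(t,u)-b(t,u')|\le L|u-u'|.\tag{A3}\label{A3}
\end{align}
The initial value $u_0=(v_0,w_0)$ is deterministic and Lipschitz.
\end{assum}

Condition \eqref{A2} only serves to bound the solution and its drift. It holds for all drifts of linear growth, and for the Allen--Cahn, real Ginzburg--Landau and FitzHugh--Nagumo drifts.

For the noise we use the setting of Dalang \cite{Da}. Let $\mu\ne0$ be a finite nonnegative measure on $\T^d$ with Fourier coefficients $q_j\ge0$, $j\in\Z^d$. Put $Qf=\mu*f$ and $\|f\|_\mu^2=\langle Qf,f\rangle_H$. The process $W$ consists of $l_0$ independent, possibly cylindrical, Wiener processes with covariance $Q$. The function
\[
\gamma(\theta)=\sum_{j}q_je^{-4\pi^2|j|^2\theta}=\int G_\theta\dd\mu
\]
is nonincreasing and bounded below by $q_0>0$.

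\begin{assum}\label{ass:noise}
There is $\beta\in(0,\frac12]$ such that
\begin{equation}
\gamma(\theta)\le L\theta^{\beta-1}\qquad\text{for }0<\theta\le1.\tag{A4}\label{A4}
\end{equation}
\end{assum}

\begin{rem}
This is the usual condition for H\"older continuous solutions. Trace class noise has bounded $\gamma$ and satisfies \eqref{O}. If $\mu$ has a density comparable to $\log^s(1/|x|)$ near $0$, with $s>0$, then \eqref{O} holds exactly for $s\le1$. White noise in $d=1$, for which $\mu=\delta_0$ and $\beta=\frac12$, satisfies \eqref{A4} but not \eqref{O}. The same is true of the Riesz kernels $|x|^{-s}$ with $0<s<\min(2,d)$.
\end{rem}

A \emph{solution} of \eqref{eq:SRDE} is an adapted field with continuous paths on $[0,T]\times\T^d$ that satisfies the first equation in mild form and the second in integrated form. We speak of a \emph{weak solution} if the stochastic basis and $W$ are part of the solution.

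We now define the example. Fix $\alpha\in(0,1)$ and $\nu\in\{0,1\}$, and put $\kappa=1-\alpha$. For $z=(v,w)\in\R^2$ let $V(z)=|z|^\alpha(|z|-w)$ and $b(w)=(w\wedge1)\vee(-1)$. Consider
\begin{equation}\label{eq:ex}
\dot v=\Delta v-\partial_vV(v,w)+b(w)\dot W,\qquad \dot w=\nu\Delta w-\partial_wV(v,w).
\end{equation}
For $\nu=1$ both components are counted as diffusing variables in \eqref{eq:SRDE}.

\begin{lem}\label{lem:V}
$V$ is convex and $\nabla V$ is globally $\alpha$-H\"older continuous, so \eqref{eq:ex} satisfies \eqref{A1}--\eqref{A3}. Moreover $-\partial_wV\ge0$ everywhere. For $w>0$ and $|v|\le w$,
\begin{equation}\label{eq:expansion}
\partial_vV=\frac{v}{w^\kappa}\Big(1+O\big(\tfrac{v^2}{w^2}\big)\Big),\qquad
-\partial_wV=\frac\kappa2\,\frac{v^2}{w^{1+\kappa}}\Big(1+O\big(\tfrac{v^2}{w^2}\big)\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $\vartheta$ be the angle between $z$ and the positive $w$-axis. Up to a constant factor, $V^{1/(1+\alpha)}=|z|f(\vartheta)$ with $f=|\sin(\vartheta/2)|^s$ and $s=2/(1+\alpha)\in(1,2)$. The derivative $f'$ is absolutely continuous and $f''\ge-\frac s4f\ge-f$. Hence $|z|f(\vartheta)$ is convex, and so is its power $V$. Differentiation gives
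\[
\partial_vV=v|z|^{-\kappa}\big(1+\alpha(1-\cos\vartheta)\big),\qquad
-\partial_wV=|z|^\alpha(1-\cos\vartheta)(1-\alpha\cos\vartheta).
\]
Both expressions are homogeneous of degree $\alpha$ and smooth away from $0$. The remaining claims follow.
\end{proof}

\section{The Finite Differences Scheme and the Main Results}

Let $h=1/n$ and $\Lambda_n=(h\Z/\Z)^d$. We identify functions on $\Lambda_n$ with functions that are constant on the cubes of side $h$ centered at the lattice points. Let $P_n$ be the operator that averages over these cubes, and let
\[
A_nf(x)=n^2\sum_{i=1}^d\big(f(x+he_i)-2f(x)+f(x-he_i)\big).
\]
The approximation $u^n=(v^n,w^n)$ solves
\begin{equation}\label{eq:scheme}
\mathrm dv^n=\big[A_nv^n+\phi_1(t,u^n)\big]\dd t+b(t,u^n)\dd(P_nW),\qquad \mathrm dw^n=\phi_2(t,u^n)\dd t.
\end{equation}
This finite dimensional equation has continuous monotone coefficients and hence a unique strong solution \cite[Theorem 3.1.1]{PR}. The initial value $u^n(0)$ is deterministic, and we always assume
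\[
\varepsilon_n:=\|u^n(0)-u_0\|_\infty+n^{-\beta}\longrightarrow0.
\]
We call the data \emph{sampled} if $u^n(0)=u_0$ on $\Lambda_n$. In that case $\varepsilon_n\le Cn^{-\beta}$.

\begin{thm}\label{thm:main}
Let the noise satisfy Assumption \ref{ass:noise}.
\begin{enumerate}
\item[(i)] Suppose \eqref{O} holds. Then, under Assumption \ref{ass:coeff}, equation \eqref{eq:SRDE} has a pathwise unique solution $u$, and $\E\sup_{t,x}|u-u^n|^p\to0$ for every $p<\infty$. For a constant $C$ and all large $n$,
\begin{equation}\label{eq:rate}
\sup_{t\le T}\E\|u(t)-u^n(t)\|_H^2\le CM_n,\qquad\text{where }\int_{C\varepsilon_n}^{M_n}\frac{\mathrm dr}{r\,\gamma(r^{2/\beta})}=CT.
\end{equation}
\item[(ii)] Suppose \eqref{O} fails, and consider \eqref{eq:ex} with $u_0=0$, for any $\alpha\in(0,1)$ and $\nu\in\{0,1\}$. Start the scheme from constants $(0,a_n)$, where $a_n\to0$ and $a_n\ge n^{-N}$ for some $N\ge1$ and all large $n$. Then for every $t\in(0,T]$,
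\begin{equation}\label{eq:escape}
\lim_{a\downarrow0}\ \liminf_{n\to\infty}\ \PP\Big[\min_xw^n(t,x)\ge a\Big]=1.
\end{equation}
Besides the zero solution, \eqref{eq:ex} has a weak solution such that almost surely $w(t,x)>0$ for all $t>0$ and all $x$. In particular, pathwise uniqueness and uniqueness in law both fail.
\item[(iii)] If \eqref{O} fails, there is a system with four components satisfying Assumption \ref{ass:coeff} for which $u^n(T)$, computed from sampled data, does not converge in law in $H$.
\end{enumerate}
\end{thm}

For trace class noise \eqref{eq:rate} gives $M_n\le C\varepsilon_n$. For log-correlated noise it gives $M_n\le C\varepsilon_n^{\exp(-CT)}$. No modulus of continuity of $\phi$ enters these bounds.

The second theorem concerns locally Lipschitz drifts. We consider two conditions, required for all $t,u,u'$ and all $\zeta\in\R^{l_1+l_2}$:
\begin{align}
&|\phi(t,u)-\phi(t,u')|\le L(1+|u|+|u'|)^{m-1}|u-u'|,\tag{A5}\label{A5}\\
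&\big(\phi(t,u)-\phi(t,u')\big)\cdot(u-u'-\zeta)\le L|u-u'|^2+L(1+|u|+|u'|)^{m-1}|\zeta|^2.\tag{A6}\label{A6}
\end{align}
Optimizing over $\zeta$ shows that \eqref{A6} implies \eqref{A5}, with another $L$. Condition \eqref{A6} is stable under sums and holds for globally Lipschitz drifts. It also holds for $-\nabla V$ if $V$ is convex with $|D^2V(u)|\le C(1+|u|)^{m-1}$, because $|By|^2\le|B|\,y\cdot By$ for symmetric matrices $B\ge0$. So it covers all gradient drifts satisfying \eqref{A1} and \eqref{A5}, together with their Lipschitz perturbations.

\begin{thm}\label{thm:white}
Let $d=1$, let the noise be space-time white, and use sampled data.
\begin{enumerate}
\item[(i)] Let Assumption \ref{ass:coeff} hold, together with either \eqref{A5} for some $m<4$ or \eqref{A6} for some $m<5$. Then \eqref{eq:SRDE} has a pathwise unique solution, and for every $p<\infty$,
\[
\sup_{t\le T}\big(\E\|u(t)-u^n(t)\|_H^p\big)^{1/p}\le C_p\,n^{-1/2}.
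\]
\item[(ii)] For every $m>5$ there is a system satisfying Assumption \ref{ass:coeff}, \eqref{A5} and \eqref{A6}, with a pathwise unique solution, such that for all large $n$
\[
\E\|u(T)-u^n(T)\|_H\ge\exp\big(-C(\log n)^{4/(m-1)}\big).
\]
In particular, the error is not $O(n^{-r})$ for any $r>0$.
\end{enumerate}
\end{thm}

\begin{rem}
The order $1/2$ is optimal. Already for the linear equation with additive noise, $v(T)$ has distance of order $n^{-1/2}$ from the lattice functions. Thus $5$ is the critical degree under \eqref{A6}. We do not decide the case $m=5$, nor the range $4\le m\le5$ under \eqref{A5} alone. The systems in Theorems \ref{thm:main}(iii) and \ref{thm:white}(ii) are built for the purpose and have time-dependent coefficients.
\end{rem}

\section{Uniform A Priori Estimates}

Constants $c,C>0$ never depend on $n$. Let $G^n_t(x,y)$ be the kernel of $S_n(t)=e^{tA_n}P_n$, extended by zero to $t<0$. We allow $n=\infty$, meaning $h=0$, $\Lambda_\infty=\T^d$, $S_\infty=S$, $\varepsilon_\infty=0$, and $u^\infty$ any solution of \eqref{eq:SRDE}. H\"older norms refer to the distance $|t-t'|^{1/2}+|x-x'|$ on $[0,T]\times\Lambda_n$.

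Put $K_r(x)=r^{-d}e^{-|x|/r}$. We use the local limit theorem for the continuous time simple random walk in the following standard form. For $0<t\le T\vee1$,
\begin{equation}\label{eq:LLT}
G^n_t(x,y)\le CK_{\sqrt t+h}(x-y),\qquad
|G_t^n(x,y)-G_t(x-y)|\le\frac{Ch}{\sqrt t}K_{\sqrt t}(x-y)\quad\text{if }t\ge h^2.
\end{equation}
Both kernels are periodized products of one dimensional kernels. For these, \eqref{eq:LLT} follows by shifting the contour in the Fourier inversion formula by a multiple of $i/(\sqrt t+h)$.

Write $\kn{f}=\|\,|f|\,\|_\mu$. Since $\mu\ge0$, this is a monotone norm, and
\begin{equation}\label{eq:kn}
\|fg\|_\mu\le\kn f\,\|g\|_\infty,\qquad \|f\|_{L^1}\le q_0^{-1/2}\kn f .
\end{equation}

\begin{lem}\label{lem:kernel}
We have $\kn{K_r}^2\le Cr^{2\beta-2}$ for bounded $r$, and $\kn{G^n_t(x,\cdot)}^2\le Ct^{\beta-1}$ for $t\le T\vee1$. Moreover,
\begin{align}
\int_0^T\kn{G^n_s(x,\cdot)-G_s(x-\cdot)}^2\dd s&\le Ch^{2\beta},&&x\in\T^d,\label{eq:k1}\\
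\int_0^T\kn{G^n_{t-s}(x,\cdot)-G^n_{t'-s}(x',\cdot)}^2\dd s&\le C\big(|t-t'|^{1/2}+|x-x'|\big)^{2\beta},&&x,x'\in\Lambda_n,\ t,t'\le T.\label{eq:k2}
\end{align}
\end{lem}

\begin{proof}
Since $q_j\ge0$, the function $G_{r^2}*\mu$ is maximal at $0$. So every ball of radius $r$ has $\mu$-measure at most $Cr^d\gamma(r^2)$. Summing over a cover by such balls gives $K_r*\mu\le Cr^{2\beta-2}$. With \eqref{eq:LLT}, this proves the first two bounds. The integral in \eqref{eq:k1} is then at most $C\int_0^T s^{\beta-1}\min(1,h^2/s)\dd s\le Ch^{2\beta}$.

For $t=t'$ and $n=\infty$, the same computation with $|x-x'|$ in place of $h$ gives \eqref{eq:k2}. Distinct lattice points have distance at least $h$, so \eqref{eq:k1} transfers this to finite $n$. For $t'=t+\delta$ and $x'=x$, the part $s>t$ of the integral is at most $C\delta^\beta$. For $s<t$, the kernel $G^n_{t'-s}(x,\cdot)$ is an average of $G^n_{t-s}(y,\cdot)$ over points $y\in\Lambda_n$ whose mean square distance from $x$ is at most $2d\delta$. Jensen's inequality completes the proof.
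\end{proof}

Let $B$ be predictable with $|B|\le1$, and let $Z(t)=\int_0^tS_n(t-s)B(s)\dd W(s)$. By \eqref{eq:kn}, \eqref{eq:k2} and the exponential martingale inequality, $Z$ has subgaussian increments. Chaining gives
\begin{equation}\label{eq:Z}
\PP\big[\|Z\|_{C^{\beta/2}}>R\big]\le Ce^{-cR^2}.
\end{equation}
To compare different meshes we introduce
\[
\bar v^n(t)=S(t)v_0+\int_0^tS(t-s)\phi_1(s,u^n)\dd s+\int_0^tS(t-s)b(s,u^n)\dd W,\qquad \rho^n=v^n-\bar v^n .
\]

\begin{prop}\label{prop:apriori}
Under Assumptions \ref{ass:coeff} and \ref{ass:noise}, for all $n\in\N\cup\{\infty\}$ and $p<\infty$,
\[
\PP\Big[\sup_{t,x}|u^n|>R\Big]\le Ce^{-cR^2},\qquad
\E\|v^n-S_n(\cdot)v^n(0)\|^p_{C^{\beta/2}}\le C_p,\qquad
\sup_{t,x}\E|\rho^n|^p\le C_p\varepsilon_n^p .
\]
\end{prop}

\begin{proof}
Let $Z$ be the stochastic convolution of $b(s,u^n)$, extended by zero to the $w$-components. Put
\[
M(t)=\|u^n(0)\|_\infty+\sup_{s\le T}\|Z(s)\|_\infty+L\int_0^t\big(1+\|u^n(s)\|_\infty\big)\dd s .
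\]
The component $y=(u^n-Z)^{(i)}$ solves $\dot y=Ay+\phi^{(i)}(t,u^n)$ pathwise, with $A$ equal to $A_n$, $\Delta$ or $0$. Where $y>M$, the $i$th component of $u^n$ is positive, so $\phi^{(i)}\le\dot M$ by \eqref{A2}. Testing with $(y-M)_+$ gives $y\le M$, and likewise $y\ge-M$. Gronwall's lemma yields $\sup|u^n|\le C(1+\sup|Z|)$, and \eqref{eq:Z} proves the first claim.

In particular, $\sup_{t,x}|\phi(t,u^n)|$ has uniformly bounded moments. The second claim now follows from \eqref{eq:Z} for the noise term and from \eqref{eq:kn} and \eqref{eq:k2} for the drift term.

The drift and noise terms of $\rho^n$ are $O(h^\beta)$ in $L^p(\Omega)$ by \eqref{eq:kn} and \eqref{eq:k1}. Since $v_0$ is Lipschitz, \eqref{eq:LLT} bounds $\|S_n(t)v_0-S(t)v_0\|_\infty$ by $C(\sqrt t+h)$ for $t\le h$ and by $Ch/\sqrt t$ for $t\ge h$. Both are at most $Ch^{1/2}\le Ch^\beta$. This proves the third claim.
\end{proof}

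\section{Error Estimation, Proof of Theorems \ref{thm:main}(i) and \ref{thm:white}(i)}

\textbf{Step 1: (Splitting of the error)}
Fix $n,n'\in\N\cup\{\infty\}$ with $n$ finite, and put $\varepsilon=\varepsilon_n+\varepsilon_{n'}$. Given a stopping time $\tau$, define
\[
E=(u^n-u^{n'})1_{t\le\tau},\quad
F=\big(\phi(t,u^n)-\phi(t,u^{n'})\big)1_{t\le\tau},\quad
B=\big(b(t,u^n)-b(t,u^{n'})\big)1_{t\le\tau}.
\]
Let $\theta:[0,T]\to(0,1]$ be deterministic and nondecreasing. Define $U=(U_1,U_2)$ by
\[
\mathrm dU_1=(\Delta U_1+F_1)\dd t+S(\theta(t))B\dd W,\qquad \mathrm dU_2=F_2\dd t,\qquad U(0)=\big(0,w^n(0)-w^{n'}(0)\big).
\]
For $t\le\tau$ we have $E=U+\zeta$, where $\zeta=(\rho^n-\rho^{n'}+Z,0)$ and
\[
Z(t)=\int_0^t\big[S(t-s)-S(t-s+\theta(s))\big]B(s)\dd W(s).
\]

For an even kernel $K$ and $g\in H$, the operator $f\mapsto K*(g\sqrt Qf)$ has squared Hilbert--Schmidt norm
\[
\iint (K*K)(y)\,g(x)g(x-y)\dd x\,\mu(\mathrm dy)\le\|g\|_H^2\,\kn K^2 .
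\]
For $K=G_\theta$ we have $\kn K^2=\gamma(2\theta)\le\gamma(\theta)$. For $K=G_r-G_{r+\theta}$ we have $|K|\le C(\theta/r)K_{\sqrt r}$ if $r\ge\theta$, so that $\kn K^2\le Cr^{\beta-1}\min(1,\theta/r)^2$ for all $r\le T$.

Write $\|\cdot\|_p$ for the norm of $L^p(\Omega;H)$, $p\ge2$. Since $\theta(s)\le\theta(t)$ and $|B|\le L|E|$, the inequalities of Burkholder and Minkowski and Proposition \ref{prop:apriori} give
\begin{equation}\label{eq:zeta}
\|\zeta(t)\|_p\le C\varepsilon+C\theta(t)^{\beta/2}\sup_{s\le t}\|E(s)\|_p .
\end{equation}
The diffusion coefficient of $U$ is Hilbert--Schmidt, so It\^o's formula for the squared norm applies \cite[Theorem 4.2.5]{PR}. Dropping the gradient term, we obtain
\begin{equation}\label{eq:ito}
\|U(t)\|_p^p\le\varepsilon^p+\E\int_0^t\|U\|_H^{p-2}\Big(p\langle F,E-\zeta\rangle_H+C\gamma(\theta)\|E\|_H^2\Big)\dd s .
\end{equation}
The constants in \eqref{eq:zeta} and \eqref{eq:ito} do not depend on $\theta$ or $\tau$.

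\medskip
\textbf{Step 2: (The estimate under \eqref{O})}
Take $p=2$ and $\tau=T$. For a constant $C_1\ge1$, let $M$ solve
\[
\dot M=C_1\gamma(M^{2/\beta})M,\qquad M(0)=C_1\varepsilon .
\]
By \eqref{O}, $M(T)\to0$ as $\varepsilon\to0$. For small $\varepsilon$ we may therefore choose $\theta=M^{2/\beta}$. The norms $\|E\|_2$ and $\|F\|_2$ are bounded by Proposition \ref{prop:apriori}. Thus \eqref{eq:zeta} gives $\|\zeta\|_2\le CM$, and \eqref{A1} gives
\[
\E\langle F,E-\zeta\rangle_H\le L\|E\|_2^2+CM .
\]
Also $\|E\|_2^2\le2\|U\|_2^2+CM$ and $\gamma\ge q_0$. Hence \eqref{eq:ito} becomes
\[
\|U(t)\|_2^2\le\varepsilon^2+C_0\int_0^t\gamma(\theta)\big(\|U\|_2^2+M\big)\dd s,
\]
with $C_0$ independent of $C_1$. Choose $C_1\ge2C_0$. Then $g=\|U\|_2^2-M$ satisfies $g(t)\le C_0\int_0^t\gamma(\theta)g\dd s$, so $g\le0$. We conclude that
\begin{equation}\label{eq:cauchy}
\sup_{t\le T}\E\|u^n(t)-u^{n'}(t)\|_H^2\le CM(T).
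\end{equation}

\medskip
\textbf{Step 3: (Passage to the limit)}
With $n'=\infty$, estimate \eqref{eq:cauchy} shows that every solution is the limit of the scheme. This gives pathwise uniqueness and \eqref{eq:rate}.

With $n'$ finite, it shows that $(v^n)$ is Cauchy in $L^2(\Omega\times[0,T]\times\T^d)$. By Proposition \ref{prop:apriori} and its proof, the oscillation of $v^n$ on parabolic balls of radius $r$ is at most $\Xi_n(r^{\beta/2}+\varepsilon_n^{1/2})$, where $\Xi_n$ has uniformly bounded moments. Averaging over such balls shows that $v^n$ converges uniformly, in probability, to a continuous adapted field $v$. By \eqref{A1},
\[
\partial_t|w^n-w^{n'}|\le L|w^n-w^{n'}|+|\phi_2(t,v^n,w^n)-\phi_2(t,v^{n'},w^n)| .
\]
Hence $w^n$ also converges uniformly in probability. The same inequality, written for two space points, shows that the limit $w$ is continuous. The moment bounds upgrade the convergence to $L^p(\Omega)$. Letting $n\to\infty$ in the formulas for $\bar v^n$ and $w^n$ shows that $(v,w)$ is a solution. This proves Theorem \ref{thm:main}(i).

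\medskip
\textbf{Step 4: (White noise)}
Now $\beta=\frac12$ and $\gamma(\theta)\le C\theta^{-1/2}$. For $R\in\N$ let $\tau$ be the first time at which $\|u^n\|_\infty\vee\|u^{n'}\|_\infty\ge R$, and put $K=R^{m-1}$. We take $\theta$ constant and at most $\theta_0$, with $\theta_0=\theta_0(p)$ small. Set
\[
N(t)=\sup_{s\le t}\|U(s)\|_p+K\varepsilon .
\]
Since $\|E\|_p\le\|U\|_p+\|\zeta\|_p$, estimate \eqref{eq:zeta} gives
\[
\|E(t)\|_p\le CN(t),\qquad\|\zeta(t)\|_p\le C\big(K^{-1}+\theta^{1/4}\big)N(t).
\]
The term $\langle F,E-\zeta\rangle_H$ is at most $L\|E\|_H^2+CK\|E\|_H\|\zeta\|_H$ under \eqref{A5}, and at most $L\|E\|_H^2+CK\|\zeta\|_H^2$ under \eqref{A6}. By \eqref{eq:ito} and H\"older's inequality,
\[
N(t)^p\le C(K\varepsilon)^p+C\lambda\int_0^tN^p\dd s,
\]
with $\lambda=\theta^{-1/2}+K\theta^{1/4}$ in the first case and $\lambda=\theta^{-1/2}+K\theta^{1/2}$ in the second. The choices $\theta=\theta_0K^{-4/3}$ and $\theta=\theta_0K^{-1}$ give $\lambda\le CK^{2/3}$ and $\lambda\le CK^{1/2}$, respectively. By the assumption on $m$, in both cases $\lambda\le CR^s$ for some $s<2$. Thus $\|E(t)\|_p\le C\varepsilon\exp(CR^s)$.

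Apply this with $2p$ in place of $p$, on the event that the supremum of $|u^n|\vee|u^{n'}|$ lies in $[R-1,R)$. The Cauchy--Schwarz inequality and Proposition \ref{prop:apriori} yield
\[
\|u^n(t)-u^{n'}(t)\|_p\le C\varepsilon\sum_{R\ge1}\exp\big(CR^s-cR^2\big)\le C\varepsilon .
\]
Step 3 now applies without change. This proves Theorem \ref{thm:white}(i).\qed

\section{Instability, Proof of Theorems \ref{thm:main}(ii),(iii) and \ref{thm:white}(ii)}

In Steps 1--3, $(v,w)=(v^n,w^n)$ denotes the lattice approximation of \eqref{eq:ex} started from $(0,a_n)$. By Lemma \ref{lem:V} and the maximum principle, $\min_xw$ is nondecreasing in time.

\medskip
\textbf{Step 1: (The effective growth rate)}
For $k>0$ define
\begin{equation}\label{eq:Gamma}
\Gamma_n(k)=2k\int_0^\infty e^{-2kt}\|G^n_t(x,\cdot)\|_\mu^2\dd t=\sum_{j\in\Z^d}q_js_j^2\,\frac k{k+\lambda_j}.
\end{equation}
Here $\lambda_j=4n^2\sum_i\sin^2(\pi j_i/n)\le4\pi^2|j|^2$ and $s_j=\prod_i\frac{\sin(\pi j_i/n)}{\pi j_i/n}$. We used $\|G^n_t(x,\cdot)\|^2_\mu=\sum_jq_js_j^2e^{-2\lambda_jt}$, which is nonincreasing in $t$. Clearly $\Gamma_n(k)$ is nondecreasing and $\Gamma_n(k)/k$ is nonincreasing. By Lemma \ref{lem:kernel} and \eqref{eq:Gamma}, for $k\ge1$,
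\begin{equation}\label{eq:Gbounds}
q_0\le\Gamma_n(k)\le Ck^{1-\beta},\qquad \Gamma_n(k)\ge c\sum_{|j|\le J}q_j\quad\text{if }1\le J\le\sqrt k\wedge\tfrac n2 .
\end{equation}
Moreover, by \eqref{A4},
\[
\gamma(1/J)\le\sum_{|j|\le J}q_j+e^{-2\pi^2J}\gamma\big(1/(2J)\big)\le C\sum_{|j|\le J}q_j .
\]
With $\omega=\min(\kappa/2,1/(2N))$ and $J=a^{-\omega}$, it follows that
\begin{equation}\label{eq:Glower}
\Gamma_n(a^{-\kappa})\ge c\,\gamma(a^\omega)\qquad\text{for all sufficiently small }a\ge n^{-N}.
\end{equation}

Let $\mathcal H_R$ be the event that $(v,w)$ has $C^{\alpha\beta/2}$-norm at most $R$. Then
\begin{equation}\label{eq:HR}
\lim_{R\to\infty}\inf_n\PP[\mathcal H_R]=1 .
\end{equation}
For diffusing components this is Proposition \ref{prop:apriori}. If $\nu=0$, then $-\partial_wV$ is nonincreasing in $w$ and $\alpha$-H\"older in $v$. Hence $|w(t,x)-w(t,x')|\le C\int_0^t|v(s,x)-v(s,x')|^\alpha\dd s$, and $w$ is Lipschitz in time.

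\medskip
\textbf{Step 2: (One averaging window)}
Put $\eta=\beta/10$. To a state with $a=\min w>0$ and $\bar a=\max w$ we associate
\[
k=a^{-\kappa},\qquad\Gamma=\Gamma_n(k),\qquad Y=\sqrt{\Gamma/k},\qquad\tau=k^{3\eta-1},\qquad\delta=\tau\Gamma .
\]
The typical size of $v$ will be $aY$, and $\tau$ is the length of the window. By \eqref{eq:Gbounds},
\begin{equation}\label{eq:sizes}
ck^{-1}\le Y^2\le Ck^{-10\eta},\qquad ck^{3\eta-1}\le\delta\le Ck^{-7\eta}.
\end{equation}

\begin{lem}\label{lem:window}
For every $R$ there is $a_R>0$, independent of $n$, with the following property. Suppose that at a stopping time $t_0$ the state satisfies
\begin{equation}\label{eq:adm}
\max|v|\le aYk^\eta,
\end{equation}
as well as $a\le a_R$, $\bar a\le2a$ and $t_0+\tau\le T$. Then there is an event $\mathcal B$ with $\PP[\mathcal B\mid\mathcal F_{t_0}]\le k^{-2}$ such that on $\mathcal H_R\setminus\mathcal B$,
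\begin{equation}\label{eq:step}
a\Big(1+\frac{\kappa\delta}4-3\delta k^{-\eta/2}\Big)\le w(t_0+\tau,x)\le\bar a\Big(1+\frac{\kappa\delta}4+3\delta k^{-\eta/2}\Big)\qquad\text{for all }x,
\end{equation}
and the state at time $t_0+\tau$ satisfies \eqref{eq:adm} with its own parameters.
\end{lem}

\begin{proof}
We condition on $\mathcal F_{t_0}$ and shift $t_0$ to $0$. Taking $a_R$ small makes $k$ as large as needed. Let $\hat w(t)=e^{\nu tA_n}w(0)$, which is deterministic with values in $[a,\bar a]$. Let $\Phi(t,s)$ be the propagator of $A_n-\hat w(t)^{-\kappa}$, composed with $P_n$. Put $\bar k=\bar a^{-\kappa}\in[k/2,k]$. By the Feynman--Kac formula, its kernel satisfies
\begin{equation}\label{eq:FK}
e^{-k(t-s)}G^n_{t-s}\le\Phi(t,s)\le e^{-\bar k(t-s)}G^n_{t-s}.
\end{equation}
We compare $v$ with the Gaussian field $X(t)=\int_0^t\Phi(t,s)\hat w(s)\dd W(s)$. Since $\mu\ge0$, the bounds \eqref{eq:FK} and the monotonicity properties from Step 1 give
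\begin{equation}\label{eq:var}
\tfrac12\big(1-e^{-2kt}\big)a^{2+\kappa}\Gamma\le\E X(t,x)^2\le\tfrac12\bar a^{2+\kappa}\Gamma_n(\bar k)\le\tfrac12\bar a^{2+\kappa}\Gamma\le Ca^2Y^2 .
\end{equation}
For $s<t$, the field $X(t)-\Phi(t,s)X(s)$ is independent of $X(s)$. Therefore
\begin{equation}\label{eq:cov}
|\E X(t,x)X(s,y)|\le Ca^2Y^2e^{-k|t-s|/2}.
\end{equation}

\emph{Freezing the coefficients.} Let $\sigma$ be the first time at which $\max|v|\ge3aYk^\eta$. We always have $w\ge\hat w\ge a$. For $t\le\sigma\wedge\tau$, \eqref{eq:sizes} gives $v^2/w^2\le Ck^{-8\eta}$, and then \eqref{eq:expansion} gives
\[
0\le w-\hat w\le C\tau\,a^{1-\kappa}Y^2k^{2\eta}=CaY^2k^{5\eta}\le Cak^{-5\eta}.
\]
Consequently, for these times $b(w)=w$ and
\begin{equation}\label{eq:frozen}
\partial_vV=\frac v{\hat w^\kappa}\big(1+O(k^{-5\eta})\big),\qquad-\partial_wV=\frac\kappa2\,\frac{v^2}{\hat w^{1+\kappa}}\big(1+O(k^{-5\eta})\big).
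\end{equation}
Duhamel's formula gives $v(t)=\Phi(t,0)v(0)+X(t)+r(t)$ for $t\le\sigma\wedge\tau$, where
\[
r(t)=\int_0^t\Phi(t,s)\big(\hat w^{-\kappa}v-\partial_vV\big)1_{s\le\sigma}\dd s+\int_0^t\Phi(t,s)(w-\hat w)1_{s\le\sigma}\dd W .
\]
By \eqref{eq:FK}, \eqref{eq:kn} and Burkholder's inequality, for all $t\le\tau$, $x$ and $p<\infty$,
\begin{equation}\label{eq:three}
\begin{gathered}
|\Phi(t,0)v(0)|\le aYk^\eta e^{-kt/2},\qquad\|X(t,x)\|_{L^p(\Omega)}\le C_paY,\\
\|r(t,x)\|_{L^p(\Omega)}\le C_paYk^{-4\eta}.
\end{gathered}
\end{equation}

\emph{Control of $v$.} Choose a product net in $[0,\tau]\times\Lambda_n$ that contains the times $0$ and $\tau$. Take it so fine that, on $\mathcal H_R$, every value of $(v,w)$ is within $a/k$ of its value at a net point with the same or an earlier time; at time $\tau$ we use net points with time $\tau$. Since $a=k^{-1/\kappa}$, for $k\ge R$ this needs at most $k^C$ points, with $C$ independent of $n$ and $R$.

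By \eqref{eq:three} and Chebyshev's inequality with large $p$, outside an event of probability $k^{-2}/2$ we have $|X+r|\le aYk^{\eta/3}$ on the net. On $\mathcal H_R$ this implies $|v|\le aY(k^\eta+2k^{\eta/3})<3aYk^\eta$ up to time $\sigma\wedge\tau$. Hence
\begin{equation}\label{eq:vend}
\sigma>\tau\qquad\text{and}\qquad\max|v(\tau)|\le aYk^{\eta/2}.
\end{equation}

\emph{Averaging in the equation for $w$.} Define $\mathcal R$ by
\begin{equation}\label{eq:wmain}
w(\tau)=\hat w(\tau)+\frac\kappa2\int_0^\tau e^{\nu(\tau-s)A_n}\Big[\frac{\E X(s)^2}{\hat w(s)^{1+\kappa}}\Big]\dd s+\mathcal R .
\end{equation}
The integral has size $\tau a^{1-\kappa}Y^2=a\delta$. On $\{\sigma>\tau\}$, the remainder $\mathcal R(x)$ has three contributions.

The relative error in \eqref{eq:frozen} contributes at most $Ca\delta k^{-3\eta}$. Replacing $v^2$ by $X^2$ contributes, by \eqref{eq:three}, at most
\[
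C_pa\delta\big(k^{2\eta}/(k\tau)+k^{-4\eta}\big)\le C_pa\delta k^{-\eta}
\]
in $L^p(\Omega)$. Replacing $X^2$ by $\E X^2$ contributes an element of the second Wiener chaos. By \eqref{eq:cov} its variance is at most $C(a\delta)^2/(k\tau)$, so by hypercontractivity its $L^p$-norm is at most $C_pa\delta k^{-3\eta/2}$.

Altogether $\|\mathcal R(x)1_{\sigma>\tau}\|_{L^p(\Omega)}\le C_pa\delta k^{-\eta}$. Outside a further event of probability $k^{-2}/2$, we thus have $|\mathcal R|1_{\sigma>\tau}\le a\delta k^{-\eta/2}$ on the spatial net. Let $\mathcal B$ be the union of the two exceptional events.

For $y\in[a,\bar a]$ we have
\[
\bar a(\bar a/y)^{1+\kappa}\le\bar a+C(\bar a-y),\qquad a(a/y)^{1+\kappa}\ge a-C(y-a).
\]
Insert \eqref{eq:var} in \eqref{eq:wmain} and use $e^{\nu(\tau-s)A_n}\hat w(s)=\hat w(\tau)$. Since $\delta$ is small,
\begin{align*}
w(\tau)-\mathcal R&\le\hat w(\tau)+\tfrac{\kappa\delta}4\big(\bar a+C(\bar a-\hat w(\tau))\big)\le\bar a\big(1+\tfrac{\kappa\delta}4\big),\\
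w(\tau)-\mathcal R&\ge\hat w(\tau)+\tfrac{\kappa\delta}4\big(a-C(\hat w(\tau)-a)\big)-\tfrac{a\delta}{k\tau}\ge a\big(1+\tfrac{\kappa\delta}4-\delta k^{-3\eta}\big).
\end{align*}
Passing from the net to all $x$ costs at most $a/k\le a\delta k^{-\eta/2}$. This proves \eqref{eq:step}.

Finally, the new parameters satisfy $a\le a'\le3a$, $k/3\le k'\le k$ and $Y'\ge Y$. So \eqref{eq:vend} implies \eqref{eq:adm} for the new state.
\end{proof}

\textbf{Step 3: (Iteration, proof of Theorem \ref{thm:main}(ii))}
Fix $t\in(0,T]$ and $R$, and let $a_*\le a_R$ be small. Put $t_0=0$ and $t_{j+1}=t_j+\tau_j$, where the index $j$ marks the parameters of the state at time $t_j$. We write $a(j)$ and $\bar a(j)$ for the minimum and maximum of $w(t_j)$. We stop as soon as $a(j)>a_*$ or a conclusion of Lemma \ref{lem:window} fails.

In each successful window, $\log(a(j+1)/a(j))\ge\kappa\delta_j/8$. By \eqref{eq:sizes} there are therefore only finitely many of them. For every nondecreasing $f\ge0$, summation over the successful windows gives
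\begin{equation}\label{eq:sum}
\sum_j\delta_jf(a(j))\le\frac8\kappa\int_0^{3a_*}f(a)\frac{\mathrm da}a .
\end{equation}
We use this three times.

First, $\bar a(0)=a(0)$, and by \eqref{eq:step} each window increases $\log(\bar a/a)$ by at most $6\delta_ja(j)^{\kappa\eta/2}$. Thus $\log(\bar a/a)\le Ca_*^{\kappa\eta/2}$, and the hypothesis $\bar a\le2a$ persists if $a_*$ is small.

Second, $\tau_j=\delta_j/\Gamma_n(k_j)$. By \eqref{eq:Glower}, the elapsed time, including the current window, is at most
\[
C\int_0^{3a_*}\frac{\mathrm da}{a\,\gamma(a^\omega)}+a_*^{\kappa(1-3\eta)} .
\]
Since \eqref{O} fails, this is less than $t$ for small $a_*$. So the hypotheses of Lemma \ref{lem:window} hold in every window that is attempted.

Third, $k_j^{-2}\le C\delta_ja(j)^\kappa$ by \eqref{eq:sizes}. The conditional probabilities of the exceptional events therefore sum to at most $Ca_*^\kappa$.

On $\mathcal H_R$ and outside these events, the procedure ends before time $t$ with $a(j)>a_*$. Hence, for all small $a_*$ and large $n$,
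\[
\PP\Big[\min_xw^n(t,x)\ge a_*\Big]\ge\PP[\mathcal H_R]-Ca_*^\kappa .
\]
Letting $a_*\to0$ and then $R\to\infty$ proves \eqref{eq:escape}.

By \eqref{eq:HR}, the multilinear interpolations of $(v^n,w^n)$ are tight in $C([0,T]\times\T^d)$, and their uniform distance from $(v^n,w^n)$ tends to zero in probability. Take a subsequence along which they converge in law jointly with $W$. The coefficients are continuous and $\rho^n\to0$. So the usual martingale argument, applied to the weak form of the equation for $\bar v^n$, identifies the limit as a weak solution of \eqref{eq:ex} with initial value $0$. By \eqref{eq:escape} and the portmanteau theorem, $\min_xw(t,x)>0$ almost surely for each $t>0$. Since this minimum is nondecreasing, the statement holds for all $t>0$ simultaneously. This proves Theorem \ref{thm:main}(ii).

\medskip
\textbf{Step 4: (Sampled data, proof of Theorem \ref{thm:main}(iii))}
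We let the truncation error of $A_n$ produce the perturbation $a_n$. Add a diffusing variable $y\in\R^2$ without noise,
\[
\dot y=\Delta y+4\pi^2y,\qquad y(0,x)=(\cos2\pi x_1,\sin2\pi x_1).
\]
The exact solution has $|y|=1$. Its approximation has $|y^n(t)|=e^{d_nt}$, where $d_n=4\pi^2-4n^2\sin^2(\pi/n)$. This number is of order $n^{-2}$, and $d_n-d_{n+1}\ge cn^{-3}$.

Let $\psi$ be bounded and Lipschitz with $\psi(0)=0$. Start $(v,w)$ at $0$, with $w$ not diffusing. Before time $T/2$ set all coefficients of $(v,w)$ to zero, except that
\begin{equation}\label{eq:seed}
\dot w=\psi\big(t^{-1}\log(1\vee|y|)\big)\qquad\text{for }T/4\le t<T/2 .
\end{equation}
This drift is Lipschitz in $y$, and $(v^n,w^n)(T/2)=(0,T\psi(d_n)/4)$. From time $T/2$ on, use the coefficients of \eqref{eq:ex}.

The spacing of the $d_n$ allows us to choose $\psi(d_n)=n^{-3}$ for even $n$ and $\psi(d_n)=0$ for odd $n$. Then $w^n(T)=0$ for odd $n$, whereas \eqref{eq:escape} holds at time $T$ along even $n$. So the laws of $u^n(T)$ do not converge. This completes the proof of Theorem \ref{thm:main}.\qed

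\medskip
\textbf{Step 5: (Slow convergence, proof of Theorem \ref{thm:white}(ii))}
Keep $y$ and \eqref{eq:seed}, now with $\psi(r)=r_+\wedge1$. Then $v^n(T/2)=0$ and $w^n(T/2)$ is a constant of order $n^{-2}$. Add one more component,
\[
\dot s=\Delta s+\dot W_2,\qquad s(0)=0 .
\]
Choose a locally Lipschitz function $k\ge1$ on $\R$ with $|k'|\le Ck$ and $k(s)\le C(1+|s|)^{m-1}$, such that $k=R^{m-1}$ on $[R,2R]$ whenever $R\in\{4,4^2,\dots\}$. For $z=(v,w)$ and a small constant $c_0>0$, put
\[
F(z)=\frac{(-v,\ |z|-w)}{1\vee|z|},\qquad\varrho(t,k)=k^{-3}\,2^{-c_0\sqrt k\,(T-t)} .
\]
On $[T/2,T]$, let $z$ have the drift $F(k(s)z)$, and let $v$ be driven by $\big(w_+\wedge\varrho(t,k(s))\big)\dot W_1$.

\emph{The assumptions hold.} The noise coefficient is bounded and Lipschitz. The map $z\mapsto z+F(z)$ equals $(0,|z|)$ in the unit disc and $z-z/|z|+(0,1)$ outside, so it is $1$-Lipschitz. For fixed $k$, the difference $D=F(kz)-F(kz')$ therefore satisfies $2k\,D\cdot(z-z')\le-|D|^2$, and hence
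\[
D\cdot(z-z'-\zeta)\le\tfrac k2|\zeta|^2 .
\]
Furthermore, $F(k(s)z)$ is bounded and globally Lipschitz in $s$, because $|k'|\le Ck$ and $(z\cdot\nabla)F(z)$ is bounded. This proves \eqref{A6}, and with it \eqref{A1} and \eqref{A5}. Condition \eqref{A2} holds because the whole drift grows linearly. The coefficients are locally Lipschitz, so the solution is pathwise unique, and it has $z\equiv0$.

\emph{A rare event.} Given a large $n$, let $R$ be the smallest power of $4$ such that, with $k=R^{m-1}$ and $\lambda=c_0\sqrt k$, we have $\lambda T\ge6\log_2n$. Then $k$ is of order $(\log n)^2$. Writing $\varrho(t)=\varrho(t,k)$, we have $2\varrho(T/2)\le2n^{-3}\le w^n(T/2)$. Let $\mathcal E$ be the event that $R\le s^n\le2R$ on $[T/2,T]\times\T$.

Adding the constant $3R/T$ to $\dot W_2$ on $[0,T/2]$ shifts $s^n$ by $3R/2$ on $[T/2,T]$. By \eqref{eq:Z}, the symmetric event $\{\sup|s^n|\le R/2\}$ has probability at least $1/2$. The Cameron--Martin formula therefore gives
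\begin{equation}\label{eq:rare}
\PP[\mathcal E]\ge\tfrac12e^{-CR^2}.
\end{equation}

\emph{Growth on this event.} Define $\tilde z=(\tilde v,\tilde w)$, which is independent of $\mathcal E$, by
\[
\tilde v(t)=\int_{T/2}^te^{-k(t-r)}S_n(t-r)\varrho(r)\dd W_1(r),\qquad\partial_t\tilde w=k(|\tilde z|-\tilde w),\qquad\tilde w(T/2)=w^n(T/2).
\]
On $\mathcal E$ we have $z^n=\tilde z$ for as long as $k|\tilde z|\le1$ and $\tilde w\ge\varrho$ at every site. We show that both inequalities hold up to time $T$ with probability tending to one.

Let $Z$ be the same stochastic integral as $\tilde v$ without the factor $e^{-k(t-r)}$. Then
\[
\tilde v(t)=Z(t)-k\int_{T/2}^te^{-k(t-r)}S_n(t-r)Z(r)\dd r,
\]
so $\sup|\tilde v|\le2\sup|Z|$. Since $\varrho\le k^{-3}$, \eqref{eq:Z} gives $\sup|\tilde v|\le k^{-5/2}$ with probability tending to one. In that case $\tilde w\le Cn^{-2}+Tk^{-3/2}$, and so $k|\tilde z|\le1$.

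For the lower bound put $t_i=T/2+i/\lambda$, so that $\varrho(t_{i+1})=2\varrho(t_i)$. Fix a site $x$ and an interval $[t_i,t_{i+1}]\subset[T/2,T]$. It contains at least $k/(3\lambda)$ disjoint blocks of length $2/k$. Condition on the past at the start of a block. For $t$ in its second half, $\tilde v(t,x)$ is Gaussian with variance at least
\[
\varrho(t_i)^2\big(1-e^{-2}\big)\frac{\Gamma_n(k)}{2k}\ge c\,\varrho(t_i)^2k^{-1/2},
\]
by \eqref{eq:Gbounds}. For a small absolute constant $c_1\le1$, the inequality
\begin{equation}\label{eq:good}
\tilde v(t,x)^2\ge c_1\varrho(t_i)^2k^{-1/2}
\end{equation}
thus fails with conditional probability at most $1/4$. Call a block good if \eqref{eq:good} holds on a subset of it of measure at least $1/(2k)$. By Markov's inequality, each block is good with conditional probability at least $1/2$. By Azuma's inequality, at least $k/(12\lambda)$ blocks are good, except with probability $\exp(-c\sqrt k/c_0)$. There are at most $n\lambda T$ pairs $(x,i)$, and $\log_2n\le c_0T\sqrt k/6$. For small $c_0$ the union of all exceptional events therefore has probability tending to zero.

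Outside this union we use $\partial_t\tilde w^2\ge\frac23k\min(\tilde v^2,\tilde w^2)$. If $\tilde w(t_i,x)\ge\varrho(t_{i+1})$, then summing over the good blocks gives
\[
\tilde w(t_{i+1},x)^2\ge\frac c{c_0}\,\varrho(t_i)^2\ge16\varrho(t_i)^2=\varrho(t_{i+2})^2,
\]
again for small $c_0$. The hypothesis holds for $i=0$. By induction and since $\tilde w$ is nondecreasing, $\tilde w\ge\varrho$ on $[T/2,T]$.

With probability at least $\PP[\mathcal E]/2$ we therefore have $w^n(T,x)\ge k^{-3}$ for all $x$, while $w(T)=0$. Since $R^2=k^{2/(m-1)}\le C(\log n)^{4/(m-1)}$, the claim follows from \eqref{eq:rare}.\qed

\section{Applications}

The FitzHugh--Nagumo drift with the parameters used in \cite{SS} is
\[
\phi_1=v-\tfrac13v^3-w,\qquad\phi_2=0.08\,(v-0.8w+0.7).
\]
It is a Lipschitz perturbation of $-\nabla(v^4/12)$, so it satisfies \eqref{A1}, \eqref{A2} and \eqref{A6} with $m=3$. On the circle, Theorem \ref{thm:white}(i) therefore applies directly to space-time white noise with any bounded Lipschitz intensity. There is no need to replace the noise by a smooth one that agrees with it on a given lattice. The same holds for bundles of such fibers with nonlinear coupling, provided the full drift satisfies \eqref{A1}, \eqref{A2} and \eqref{A5} with $m=3$.

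Following \cite{SS}, the presence of a pulse can be detected through $\int(v-v_*)\dd x$, where $v_*$ is the resting potential. Let $p(\ell)$ be the probability that this integral is at most $\ell$ at time $T$, and let $p_n(\ell)$ be the same probability for the scheme.

\begin{cor}
Under the hypotheses of Theorem \ref{thm:white}(i), for every $r<1/2$ and $N<\infty$ there is $C$ such that, for all $\ell$ and $n$,
\[
p(\ell-n^{-r})-Cn^{-N}\le p_n(\ell)\le p(\ell+n^{-r})+Cn^{-N}.
\]
\end{cor}

\begin{proof}
The two integrals differ by at most $\|v(T)-v^n(T)\|_H$. By Theorem \ref{thm:white}(i) and Chebyshev's inequality with a high moment, this exceeds $n^{-r}$ with probability at most $Cn^{-N}$.
\end{proof}

This estimate uses more about the drift than monotonicity, and it has to. For system \eqref{eq:ex} with white noise, \eqref{eq:escape} shows that an initial error of any polynomial size in $n$ changes the computed probability of leaving the rest state from zero to almost one.

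\end{document}
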